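\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{P_{\rm SW}}
\newcommand{\SB}{P_{\rm SB}}

\begin{document}

\title{Swendsen-Wang gains a square root\\ over single-bond dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ullrich showed that the Swendsen-Wang dynamics for the random-cluster model
never has a smaller spectral gap than the single-bond dynamics. We show that
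on every simple graph with $m$ edges, for all $p\in(0,1)$ and $q\in\N$, the
ratio of the two gaps is at least of order $\sqrt{m/\log(2qm)}$. This is
optimal up to the logarithm. A second bound, in terms of the number $n$ of
vertices, implies that Swendsen-Wang for the Ising model has relaxation time
$O(n^{3/2}\sqrt{\log n})$ on every connected graph at every temperature.
We also show that one Swendsen-Wang step is not always worth a sweep of
single-bond updates: for every fixed $p$ and $q\ge2$ the ratio can be as small
as $m^{1-\alpha}$, for some $\alpha>0$.
\end{abstract}

\section{Introduction}

The starting point of this paper is Ullrich's article ``Swendsen-Wang is
faster than single-bond dynamics'' \cite{U}. Its main theorem is the inequality
\[
\lambda(\SW)\;\ge\;\lambda(\SB)
\]
between the spectral gaps of these two Markov chains for the random-cluster
model, valid for all graphs, $p\in(0,1)$ and $q\in\N$. It has become the usual
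way to transfer bounds from local dynamics to Swendsen-Wang, see
e.g.~\cite{GJ}. There are versions for non-integer $q$ \cite{BS} and for
external fields and entropy \cite{FGW}.

However, a Swendsen-Wang step updates all $m$ edges, while a single-bond step
updates one. The converse inequality holds with a factor of order $m$ (see
\cite{U2} and Lemma~\ref{lemma:var}), and one may hope that this is the true
ratio. For the single-spin Potts dynamics on graphs of bounded degree, the
corresponding factor was recently gained by Blanca, Gheissari, Park and Zhang
\cite{BGPZ}. They also compare the single-bond dynamics without loss to a
modified cluster dynamics with extra sprinkled edges. For Swendsen-Wang itself
we know of no improvement in the order of Ullrich's bound on general graphs.

Here we determine the right power of $m$. We prove that, for an absolute
constant $c_0>0$, all simple graphs and all $p$ and $q$,
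\[
\lambda(\SW)\;\ge\;c_0\,\sqrt{\frac{m}{\log(2qm)}}\;\lambda(\SB).
\]
On graphs with $n$ vertices the factor can also be replaced by
$c_0\,m/(q+\sqrt{n\log n})$ (see Theorem~\ref{th:main}). Complete graphs show
that the first bound is optimal up to the logarithm, and that the second is
optimal up to a constant for $\sqrt{n\log n}\le q<n$
(Theorem~\ref{th:complete}). In these examples $q$ grows with the graph. But
a factor of order $m$ is impossible even for fixed parameters: for every $p$
and $q\ge2$ it fails by a power of $m$ (Theorem~\ref{th:fixed}).

As in \cite{U}, we work on the joint Potts/random-cluster model. The
single-bond dynamics merges two clusters at a rate proportional to the number
of edges between them, whereas Swendsen-Wang gives them the same color with
probability $1/q$. This number of edges turns out to govern the loss in the
comparison. In Bernoulli percolation it is rarely much larger than the square
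root of the cluster size, by an argument of Aizenman, Kesten and Newman
\cite{AKN}. The difficulty is that a slow eigenfunction may live on rare
configurations. We use the symmetry between the colors to show that it can be
modified there at small cost.

Together with a recent theorem of Feng, Guo and Zhang \cite{FGZ}, the result
gives $\lambda(\SW)^{-1}=O(n^{3/2}\sqrt{\log n})$ for $q=2$
(Corollary~\ref{coro:ising}). The comparison of \cite{U} gives $O(nm)$.

\section{The models}\label{sec:models}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m\ge1$ edges.
Let $p\in(0,1)$ and $q\in\N$, and put $w=p/(1-p)$ and $\beta=\log(1+w)$. For a
coloring $\sigma\in[q]^V$, let $E(\sigma)$ be the set of edges whose endpoints
have the same color. The joint measure of Edwards and Sokal \cite{ES} is
\[
\bar\mu(\sigma,A)\;\propto\;w^{|A|}\,\ind\bigl(A\subset E(\sigma)\bigr),
\qquad \sigma\in[q]^V,\ A\subset E.
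\]
Unless stated otherwise, $\E$ and $\Var$ refer to $\bar\mu$. The edges in $A$
are called \emph{open}, and the vertex sets of the components of $(V,A)$ are
the \emph{clusters}. They form a partition $\cP=\cP(A)$ of $V$ with $c(A)$
blocks. The marginals of $\bar\mu$ are the \emph{random-cluster measure}
$\mu(A)\propto w^{|A|}q^{c(A)}$ and the \emph{Potts measure}
$\pi(\sigma)\propto e^{\beta|E(\sigma)|}$. Given $\sigma$, the set $A$ is
Bernoulli percolation with parameter $p$ on $E(\sigma)$. Given $A$, the
clusters have independent uniform colors.

We use two standard properties of $\mu$, see \cite[Chapters 3 and 4]{G}.
Increasing functions are positively correlated (the FKG inequality). For
$U\subset V$, the law of the open edges inside $U$ stochastically dominates the
random-cluster measure of the induced graph $G[U]$.

\section{Spectral gap and mixing time}\label{sec:gap}

All our chains are reversible and have nonnegative eigenvalues. The
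\emph{spectral gap} of such a chain $P$ with stationary measure $\nu$ is
\[
\lambda(P)\;=\;\min_F\frac{\langle F,(I-P)F\rangle_\nu}{\Var_\nu F},
\]
where the minimum is over nonconstant $F$. The \emph{mixing time} $\tau(P)$ is
the least $t$ for which every row of $P^t$ is within $1/e$ of $\nu$ in
$\ell_1$. It satisfies
\begin{equation}\label{eq:mix}
\lambda(P)^{-1}-1\;\le\;\tau(P)\;\le\;\log(2e/\nu_{\min})\,\lambda(P)^{-1},
\end{equation}
see \cite[Chapter 12]{LPW}. We often use the \emph{Efron--Stein inequality}
$\Var F\le\sum_i\E\Var_iF$ for functions of independent variables, where
$\Var_i$ is the variance in the $i$th variable. We write $X\lesssim Y$ if $X$
is at most an absolute constant times $Y$, and $\|\cdot\|$ for the norm in
$L_2(\mu)$.

\section{The algorithms}\label{sec:alg}

From the state $A$, the \emph{Swendsen-Wang dynamics} $\SW$ draws $\sigma$ from
$\bar\mu$ given $A$, and then the new state from $\bar\mu$ given $\sigma$.

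The \emph{single-bond dynamics} $\SB$ of \cite{U} does nothing with probability
$\frac12$, and otherwise updates a uniformly chosen edge $e$. The update makes
$e$ open with probability $p$ if its endpoints are connected in $A$, and with
probability $p/q$ if they are not. With the remaining probability it makes $e$
closed. For an edge $e$ between two clusters of $A$, reversibility reads
\begin{equation}\label{eq:balance}
\mu(A)\,p/q\;=\;\mu(A\cup e)\,(1-p).
\end{equation}

To put both chains on the time scale of one sweep, we write
\[
\lambda:=\lambda(\SW)\qquad\text{and}\qquad\gamma:=2m\,\lambda(\SB).
\]
Thus $\gamma$ is the gap of the continuous-time chain that updates each edge at
rate one, and Ullrich's theorem says $\gamma\le2m\lambda$. For $q=1$ we have
$\lambda=\gamma=1$, so we assume $q\ge2$ in all proofs. For functions $F$ of
$A$ and $h$ of $\sigma$ let
\[
\cD(F):=(1-p)\,\E\sum_{e\in A}\bigl(F(A)-F(A\setminus e)\bigr)^2,
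\qquad \cV(h):=\E\Var(h\mid A).
\]
Call $h$ \emph{symmetric} if it is invariant under permutations of the colors.
The next lemma is standard; compare \cite{LS,U,U2}.

\begin{lemma}\label{lemma:var}
We have
\[
\gamma=\min_F\frac{\cD(F)}{\Var F},\qquad
\lambda=\min_h\frac{\cV(h)}{\Var h},\qquad \lambda\le\gamma\le1,
\]
and the second minimum is attained at a symmetric $h$.
\end{lemma}

\begin{proof}
An update closes an open edge with probability $1-p$, which gives the first
formula. With $KF=\E[F\mid\sigma]$ we have $\SW=K^*K$. The operator $KK^*$,
which is the Swendsen-Wang dynamics on colorings, has the same nonzero
eigenvalues, and its Dirichlet form is $\cV$. Since $\sigma$ and $A$ are
dependent, $\lambda<1$. So the minimizer can be taken in the range of $K$,
which consists of symmetric functions.

The Efron--Stein inequality given $\sigma$ yields
$\E\Var(F\mid\sigma)\le\cD(F)$, hence $\lambda\le\gamma$. Finally, an edge $e$
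is open with probability at most $p$, so $F=\ind(e\in A)$ shows $\gamma\le1$.
\end{proof}

\section{Pairs of clusters in the joint model}\label{sec:joint}

Let $\cP$ be a partition of $V$ and $a=\{C,C'\}$ a pair of distinct blocks.
Write $\cP^a$ for the partition in which $C$ and $C'$ are merged, and
\[
J_a:=p\cdot\#\{\text{edges between $C$ and $C'$}\},
\qquad s_a:=\min\{|C|,|C'|\}.
\]
Note that $\sum_aJ_a\le m$. By \eqref{eq:balance}, functions $g$ and $\Phi\ge0$
of the partition satisfy
\begin{equation}\label{eq:D}
\cD(g)=\frac1q\,\E\sum_aJ_a\bigl(g(\cP^a)-g(\cP)\bigr)^2,\qquad
\frac1q\,\E\sum_aJ_a\,\Phi(\cP^a)\le m\,\E\,\Phi(\cP).
\end{equation}
Fix a symmetric function $h$. Let $f(\cP)$ and $v(\cP)$ be the mean and the
variance of $h$ when the blocks of $\cP$ get independent uniform colors. So
$f=\E[h\mid A]$ and $\E v=\cV(h)$.

\begin{lemma}\label{lemma:bessel}
For every partition $\cP$,
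\begin{equation}\label{eq:bessel}
\sum_a\bigl(f(\cP^a)-f(\cP)\bigr)^2\;\le\;q\,v(\cP).
\end{equation}
If $\mathcal Q$ is obtained from $\cP$ by at most two merges, then
\begin{equation}\label{eq:coarse}
|f(\mathcal Q)-f(\cP)|\;\le\;q\sqrt{v(\cP)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_a$ be the indicator that both blocks of $a$ get the same color. The
variables $qI_a-1$ are pairwise independent, with mean $0$ and variance $q-1$,
and the mean of $h\,(qI_a-1)$ is $f(\cP^a)-f(\cP)$. So \eqref{eq:bessel} is
Bessel's inequality. For \eqref{eq:coarse}, note that $f(\mathcal Q)$ is the
mean of $h$ conditioned on an event of probability at least $q^{-2}$.
\end{proof}

If all $J_a$ were at most $\kappa$, then \eqref{eq:D} and \eqref{eq:bessel}
would give $\cD(f)\le\kappa\cV(h)$. We therefore have to deal with the pairs
for which $J_a$ is large. Put
\[
\ell:=252\log(nq),\qquad \delta:=2n^3e^{-\ell/36}=2n^{-4}q^{-7}.
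\]
Call $a$ \emph{heavy} if $J_a>\sqrt{\ell s_a}+\ell$, and \emph{light}
otherwise. Let $\cH(\cP)$ be the set of heavy pairs. The following lemma is a
form of the two-cluster argument of \cite{AKN}; see also \cite{GGR,Cerf}.

\begin{lemma}\label{lemma:akn}
For Bernoulli percolation with parameter $p$ on any graph with at most $n$
vertices, the expected number of heavy pairs of clusters is at most $\delta$.
\end{lemma}

\begin{proof}
Fix vertices $y,z$, with clusters $C_y,C_z$, and an integer $1\le s\le n$.
Explore $C_y$ starting from $y$, always testing the first untested edge (in a
fixed order) that leads from a discovered to an undiscovered vertex. Let $T$ be
the number of tests, and let $X$ be the number of open tested edges minus $pT$.
If $y\notin C_z$, define $T'$ and $X'$ by the same exploration in the graph
with $C_z$ removed. Given $C_z$, the edges of that graph are still independent.

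Let $u=\ell/36$ and $\theta=\min\{\frac12,\sqrt{u/s}\}$. A Bernoulli variable
$B$ with mean $p$ satisfies $\E e^{\pm\theta(B-p)}\le e^{p\theta^2}$. By
optional stopping and Markov's inequality, each of the bounds
\[
-X\le\theta pT+u/\theta,\qquad X'\le\theta pT'+u/\theta
\]
fails with probability at most $e^{-u}$.

Suppose that both hold, that $C_y\ne C_z$ and that $|C_y|=s$. The two
explorations make the same tests, except that the first also tests every edge
between $C_y$ and $C_z$. Both find $s-1$ open edges. The first bound therefore
gives $pT\le2s+2u/\theta$, and
\[
J_{\{C_y,C_z\}}=X'-X\le2\theta pT+\frac{2u}\theta
\le4\theta s+4u+\frac{2u}\theta\le6\sqrt{us}+8u\le\sqrt{\ell s}+\ell.
\]
Now sum the failure probabilities over $y$, $z$ and $s$.
\end{proof}

The key point is that merging a heavy pair leaves almost no variance. The
bound is relative to $\cV(h)$, however small this may be.

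\begin{lemma}\label{lemma:slack}
Let $\eps(\cP):=\sum_{a\in\cH(\cP)}v(\cP^a)$. Then
\[
\E\,\eps\;\le\;qn\delta\,\cV(h)\qquad\text{and}\qquad
\frac1q\,\E\sum_{a\in\cH(\cP)}f(\cP^a)^2\;\le\;\delta\,\E h^2.
\]
\end{lemma}

\begin{proof}
If $\sigma$ is constant on $D\subset V$, let $R(\sigma,D)$ be the variance of
$h$ when $D$ gets a uniform color and the rest of $\sigma$ is kept. Since $h$
is symmetric, $v(\cP^a)$ does not change if we fix the color of the merged
block. We apply the Efron--Stein inequality to the other blocks only, and get
\[
v(\cP^a)\;\le\;q\sum_{D\in\cP\setminus a}\E\bigl[R(\sigma,D)\,I_a\bigm|\cP\bigr].
\]
Hence
\[
\E\,\eps\;\le\;q\sum_{D\subset V}\E\Bigl[\ind(D\in\cP)\,R(\sigma,D)
\sum_{a\in\cH(\cP),\,D\notin a}I_a\Bigr].
\]
Condition on $\sigma$ and on the event $D\in\cP$. Then the open edges outside
$D$ form a Bernoulli percolation on the subgraph of $(V,E(\sigma))$ induced by
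$V\setminus D$. If $I_a=1$, all edges of $G$ between the two clusters of $a$
belong to this subgraph. By Lemma~\ref{lemma:akn}, the inner sum has
conditional mean at most $\delta$. The first claim follows, because there are
at most $n$ clusters $D$ and $\E[R(\sigma,D)\mid\cP]\le v(\cP)$ for each.

For the second claim use $f(\cP^a)^2\le q\,\E[h^2I_a\mid\cP]$, and apply
Lemma~\ref{lemma:akn} given $\sigma$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{th:main}
There is an absolute constant $c_0>0$ such that, for every simple graph with
$n$ vertices and $m\ge1$ edges, every $p\in(0,1)$ and every $q\in\N$,
\begin{align}
\lambda(\SW)\;&\ge\;\frac{c_0\,m}{q+\sqrt{n\log n}}\;\lambda(\SB),
\label{eq:main1}\\
\lambda(\SW)\;&\ge\;c_0\,\sqrt{\frac{m}{\log(2qm)}}\;\lambda(\SB).
\label{eq:main2}
\end{align}
\end{theorem}

We record two consequences before turning to the proof.

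\begin{corollary}\label{coro:mix}
In the setting of Theorem~\ref{th:main},
\[
\tau(\SW)\;\lesssim\;\log\Bigl(\frac{2e}{\mu_{\min}}\Bigr)
\sqrt{\frac{\log(2qm)}m}\;\tau(\SB).
\]
\end{corollary}

\begin{proof}
Combine \eqref{eq:main2} with \eqref{eq:mix} and $\tau(\SB)\ge1$.
\end{proof}

\begin{corollary}\label{coro:ising}
For $q=2$, every $p\in(0,1)$ and every connected simple graph with $n\ge2$
vertices, $\lambda(\SW)^{-1}\lesssim n^{3/2}\sqrt{\log n}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4]{FGZ}, the single-edge heat-bath chain for $q=2$ reaches
total variation distance $\epsilon$ within $\lceil2nm\log(2m/\epsilon)\rceil$
steps, for every $\epsilon\in(0,1)$. Letting $\epsilon\to0$ shows that its gap
is at least $1-e^{-1/(2nm)}\ge1/(4nm)$. Its off-diagonal entries are at most
four times those of $\SB$. So $\lambda(\SB)\ge1/(16nm)$, and \eqref{eq:main1}
applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: the first bound}

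We keep the notation of Section~\ref{sec:joint}. The next lemma constructs a
test function for the single-bond dynamics. Where the $J_a$ are large, it
replaces $f$ by its value after a heavy merge.

\begin{lemma}\label{lemma:test}
Let $\kappa\ge\sqrt{\ell n}+\min\{\ell n^{2/5},\sqrt{\ell m}\}$ and
$\Psi(\cP):=\sum_a(J_a/\kappa)^5$. There are an absolute constant $c_1$ and a
function $g$ of the partition such that
\[
\cD(g)\le c_1\kappa\,\cV(h),\qquad\|g-f\|^2\le q\,\cV(h),\qquad
g=f\ \text{ wherever }\Psi\le1.
\]
\end{lemma}

\begin{proof}
Put $x_a=J_a/\kappa$. We also write $x_{CD}$ for $x_{\{C,D\}}$, and set
$x_{DD}=0$. We first claim that for every partition and every block $D$,
\begin{equation}\label{eq:light}
\sum_{a\text{ light}}x_a^5\le1,\qquad\sum_{a\text{ light},\,D\in a}x_a^3\le1.
\end{equation}
Indeed, a light pair has $J_a\le\sqrt{\ell s_a}+\min\{J_a,\ell\}$. We bound the
$5$-norm over all $a$, and the $3$-norm over $a\ni D$, for each of the two
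terms. For the first term both norms are at most $\sqrt{\ell n}$, because
$\sum_as_a^2\le\sum_{\{C,C'\}}|C||C'|\le n^2$ and $\sum_{a\ni D}s_a\le n$. For
the second term both are at most $\ell n^{2/5}$. They are also at most its
$2$-norm over all $a$, which is at most $\sqrt{\ell m}$. This proves
\eqref{eq:light}. In particular $x_a\le1$ for light $a$.

\smallskip\noindent\emph{Definition of $g$.}
Let $k=|\cH(\cP)|$. Let $f_+(\cP)$ be the average of $f(\cP^a)$ over
$a\in\cH(\cP)$ if $k\ge1$, and $f_+(\cP)=f(\cP)$ if $k=0$. Put
\[
\phi:=\min\bigl\{1,\max\{17-\Psi,0\}\bigr\},\qquad g:=\phi f+(1-\phi)f_+.
\]
For $k\ge1$, Cauchy--Schwarz and \eqref{eq:bessel} give
\begin{equation}\label{eq:fplus}
(f_+-f)^2\;\le\;qv/k.
\end{equation}
The last two assertions of the lemma follow.

Now fix $\cP$. For a pair $b$, a prime on a function denotes its value at
$\cP^b$. We will show
\begin{equation}\label{eq:local}
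\sum_bJ_b\,(g'-g)^2\;\lesssim\;\kappa qv+q^2\sum_bJ_b\,(\eps+\eps').
\end{equation}
By \eqref{eq:D} and Lemma~\ref{lemma:slack}, this implies
$\cD(g)\lesssim(\kappa+q^3mn\delta)\cV(h)\lesssim\kappa\cV(h)$.

If $k=0$, then $\Psi\le1$ by \eqref{eq:light}. Also $\Psi'\le16$, because
$(x+y)^5\le16(x^5+y^5)$. So $g=f$ and $g'=f'$, and \eqref{eq:local} follows
from \eqref{eq:bessel}. From now on let $k\ge1$, and write
\begin{equation}\label{eq:split}
g'-g\;=\;\phi'(f'-f_+)-\phi(f-f_+)+(1-\phi')(f_+'-f_+).
\end{equation}
The last term vanishes unless $\cP^b$ has a heavy pair. For $a\in\cH(\cP)$ and
$a'\in\cH(\cP^b)$, the partitions $\cP^a$ and $(\cP^b)^{a'}$ have a common
coarsening that is at most two merges away from each. By \eqref{eq:coarse} and
averaging, the last term is at most $q(\sqrt\eps+\sqrt{\eps'})$ in absolute
value. This is enough for \eqref{eq:local}, so it remains to treat the first
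two terms of \eqref{eq:split}.

\smallskip\noindent\emph{Heavy pairs $b$.}
Comparing $\cP^a$ and $\cP^b$ in the same way gives $|f'-f_+|\le2q\sqrt\eps$.
If $\phi>0$, then $\Psi<17$, so every $J_b$ is at most $2\kappa$. Thus by
\eqref{eq:fplus},
\[
\sum_{b\in\cH(\cP)}J_b\,\phi^2(f-f_+)^2\;\le\;2\kappa qv.
\]

\noindent\emph{Light pairs $b$.}
The first two terms of \eqref{eq:split} add up to
$\phi'(f'-f)+(\phi'-\phi)(f-f_+)$. By \eqref{eq:bessel} and \eqref{eq:fplus},
it suffices to prove
\begin{equation}\label{eq:cutoff}
\sum_{b\text{ light}}x_b\,(\phi'-\phi)^2\;\lesssim\;k.
\end{equation}
For light $b$ we have $\Psi'\ge\Psi-x_b^5\ge\Psi-1$. If $\Psi\ge18$, then
$\phi=\phi'=0$. So assume $\Psi<18$. By \eqref{eq:light} and H\"older's
inequality for the heavy pairs,
\[
\rho\;:=\;\max_D\sum_Cx_{CD}^3\;\le\;1+k^{2/5}\Psi^{3/5}\;\le\;7k^{2/5}.
\]
Since $0\le(x+y)^5-x^5-y^5\le15(x^4y+xy^4)$ for $x,y\ge0$, we have for
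$b=\{D,D'\}$
\[
|\phi'-\phi|\le|\Psi'-\Psi|\le
x_b^5+15\sum_Cx_{CD}^4x_{CD'}+15\sum_Cx_{CD'}^4x_{CD}.
\]
The first term is harmless, as $\sum_{b\text{ light}}x_b^{11}\le1$. For the
other two, Cauchy--Schwarz gives
\begin{align*}
\sum_{D,D'}x_{DD'}\Bigl(\sum_Cx_{CD}^4x_{CD'}\Bigr)^2
&\le\sum_D\Bigl(\sum_Cx_{CD}^5\Bigr)\sum_Cx_{CD}^3\sum_{D'}x_{DD'}x_{CD'}^2\\
&\le2\Psi\rho^2\;\lesssim\;k,
\end{align*}
where the sum over $D'$ is at most $\rho$ by H\"older's inequality. This proves
\eqref{eq:cutoff}, and hence \eqref{eq:local}.
\end{proof}

For the rest of this section let $h$ be a symmetric minimizer from
Lemma~\ref{lemma:var} with $\E h=0$ and $\E h^2=1$. Then $\cV(h)=\lambda$,
$\E f=0$ and $\|f\|^2=1-\lambda$.

\begin{proof}[Proof of \eqref{eq:main1}]
If $\lambda\le1/(8q)$, then
$\sqrt{\Var g}\ge\sqrt{1-\lambda}-\sqrt{q\lambda}\ge\frac12$. So for every
$\kappa$ as in Lemma~\ref{lemma:test},
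\begin{equation}\label{eq:small}
\lambda\le1/(8q)\quad\Longrightarrow\quad\gamma\le4c_1\kappa\lambda.
\end{equation}
Otherwise $\gamma\le1\le8q\lambda$. Take $\kappa=\sqrt{\ell n}+\ell n^{2/5}$.
Then $\kappa\lesssim\sqrt{n\log n}$ if $q\le n$, and $\kappa\lesssim q$ if
$q>n$. In all cases $\gamma\lesssim(q+\sqrt{n\log n})\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}: the second bound}

Isolated vertices affect neither chain, so we assume $n\le2m$. Then
\[
\kappa:=20\sqrt{\ell m}\;\lesssim\;\sqrt{m\log(2qm)}
\]
is allowed in Lemma~\ref{lemma:test}, and we must show
$\gamma\lesssim\kappa\lambda$. For $\lambda>1/(8q)$ the danger is that $f$ is
concentrated on $\{\Psi>1\}$, where we changed it. Two lemmas exclude this.

\begin{lemma}\label{lemma:rare}
If $\gamma\ge\kappa/q$, then $\{\Psi>1\}$ is contained in an increasing event
$\cU$ with $\mu(\cU)\le1/100$.
\end{lemma}

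\begin{proof}
Let $d=16\log(16q)/\beta$. Since $p\le\beta$, we have $pd\le\ell$. List the
vertices as $y_1,y_2,\dots$ by repeatedly removing a vertex that has degree at
most $d$ in the remaining graph.

Suppose that this stops at a nonempty set $U$, so that all degrees in $G[U]$
exceed $d$. Let $S$ be the set of vertices of $U$ with no open edge inside $U$.
Any $|U|/8$ or more vertices meet at least $d|U|/16$ edges of $G[U]$. The
random-cluster measure of $G[U]$ has density at most $q^{|U|}$ with respect to
Bernoulli percolation. By domination,
\[
\mu\bigl(|S|\ge|U|/8\bigr)\le(2q)^{|U|}e^{-\beta d|U|/16}\le\tfrac18,
\qquad\text{so}\qquad\E|S|\le|U|/4.
\]
As $G$ is simple, at least half of the vertices of $G[U]$ have degree at most
$\min\{|U|,4m/|U|\}\le2\sqrt m$. One of these, say $y^*$, lies in $S$ with
probability at most $\frac12$. We list $y^*$ next, and then the rest of $U$ in
any order.

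Let $\xi_i$ be the indicator that $y_i$ is connected to some $y_j$ with $j>i$.
It is increasing, and every merge changes exactly one $\xi_i$. So
$\sum_i\cD(\xi_i)\le m/q$ by \eqref{eq:D}, and therefore
\begin{equation}\label{eq:xi}
\sum_{i:\,\E\xi_i<1/2}\E\xi_i\;\le\;2\sum_i\Var\xi_i
\;\le\;\frac{2m}{q\gamma}\;\le\;\frac{2m}\kappa.
\end{equation}

We claim that $\E\xi_i<\frac12$ for all $i$. If not, take the first $i$ that
violates this. If $y^*$ exists, then $y_i$ does not come after it. So every
$y_j$ with $j<i$ has at most $d$ later neighbors, and $y_i$ has at most
$\max\{\min\{d,m\},2\sqrt m\}\le\sqrt{\ell m}/p$ later neighbors.

Consider an edge whose opening changes $\xi_i$ from $0$ to $1$. It joins a
cluster whose last vertex is $y_i$ to a cluster whose last vertex comes later.
Its earlier endpoint is therefore $y_i$, or some $y_j$ with $j<i$ and
$\xi_j=1$. By the FKG inequality and \eqref{eq:xi},
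\[
q\,\cD(\xi_i)\le\E\Bigl[(1-\xi_i)\Bigl(\sqrt{\ell m}+\ell\sum_{j<i}\xi_j\Bigr)\Bigr]
\le(1-\E\xi_i)\Bigl(\sqrt{\ell m}+\frac{2\ell m}\kappa\Bigr).
\]
On the other hand
$q\,\cD(\xi_i)\ge\kappa\Var\xi_i\ge(1-\E\xi_i)\kappa/2$. Since $\E\xi_i<1$ and
$\kappa=20\sqrt{\ell m}$, this is a contradiction.

The claim shows that $y^*$ does not exist, so every vertex has at most $d$
later neighbors. By \eqref{eq:xi}, the increasing event
$\cU=\{\sum_i\xi_i>200m/\kappa\}$ has probability at most $1/100$. Write
$J_a=J_a^{(0)}+J_a^{(1)}$, splitting the edges according to the value of $\xi$
at their earlier endpoint. Each cluster has one vertex with $\xi=0$, so
$J_a^{(0)}\le2\ell$, and the $2$-norm of $J^{(0)}$ is at most $\sqrt{2\ell m}$.
Outside $\cU$, the $1$-norm of $J^{(1)}$ is at most
$200\ell m/\kappa=10\sqrt{\ell m}$. Hence the $5$-norm of $J$ is at most
$\kappa$ there, which means $\Psi\le1$.
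\end{proof}

\begin{lemma}\label{lemma:monotone}
For every increasing event $\cU$ and every $t>0$,
\[
\|\ind_\cU f\|\;\le\;\sqrt{\mu(\cU)+e^{-2\gamma t}}
+\sqrt{t\,(\kappa\lambda+m\delta)}.
\]
\end{lemma}

\begin{proof}
Let $S_t$ be the semigroup of the continuous-time single-bond dynamics. Call a
transition $A\to A\cup e$ heavy if $e$ joins a heavy pair of clusters of $A$.
Modify the process as follows: heavy transitions are ignored, and the process
is killed when it would make the reverse of a heavy transition. The resulting
semigroup $\tilde S_t$ is self-adjoint in $L_2(\mu)$. By \eqref{eq:bessel} and
Lemma~\ref{lemma:slack}, its Dirichlet form at $f$ is
\[
\frac1q\,\E\Bigl[\sum_{a\text{ light}}J_a\bigl(f(\cP^a)-f(\cP)\bigr)^2
+\sum_{a\text{ heavy}}J_af(\cP^a)^2\Bigr]\;\le\;\kappa\lambda+m\delta.
\]
Since $(1-e^{-x})^2\le x$ for $x\ge0$, the spectral theorem gives
$\|f-\tilde S_tf\|^2\le t(\kappa\lambda+m\delta)$.

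The probability that an update makes an edge open is increasing in $A$. So we
can couple the two processes, from a common initial state with law $\mu$, such
that the modified one is contained in the original one as long as it lives.
Considering the event of being in $\cU$ at the times $0,2t,\dots,2jt$, we get
\[
\bigl\langle1,(\ind_\cU\tilde S_{2t}\ind_\cU)^j1\bigr\rangle_\mu\;\le\;
\bigl\langle1,(\ind_\cU S_{2t}\ind_\cU)^j1\bigr\rangle_\mu .
\]
Both matrices are positive semidefinite and have nonnegative entries. By the
Perron--Frobenius theorem, the $j$th roots of the two sides converge to their
norms. Hence
\[
\|\ind_\cU\tilde S_t\|^2=\|\ind_\cU\tilde S_{2t}\ind_\cU\|
\le\|\ind_\cU S_{2t}\ind_\cU\|\le\mu(\cU)+e^{-2\gamma t}.
\]
Finally, $\|\ind_\cU f\|\le\|\ind_\cU\tilde S_tf\|+\|f-\tilde S_tf\|$ and
$\|f\|\le1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
Suppose that $\gamma>\max\{4c_1,600\}\,\kappa\lambda$. Then $\lambda<1/600$,
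and $\lambda>1/(8q)$ by \eqref{eq:small}. In particular $\gamma\ge\kappa/q$ and
$m\delta\le q^{-7}\le\lambda$. Take $\cU$ from Lemma~\ref{lemma:rare}.
Lemma~\ref{lemma:monotone} with $t=3/\gamma$ gives
\[
\|\ind_\cU f\|\;\le\;\sqrt{0.01+e^{-6}}+0.1\;\le\;\tfrac14.
\]
We have $g=f$ outside $\cU$. For every constant $u$, using
$\|f-u\|^2=1-\lambda+u^2$, we obtain
\[
\|g-u\|\;\ge\;\|f-u\|-\tfrac14-\tfrac1{10}|u|
\;\ge\;\tfrac9{10}\|f-u\|-\tfrac14\;\ge\;\tfrac12.
\]
So $\Var g\ge\frac14$ and $\gamma\le4c_1\kappa\lambda$, a contradiction.
\end{proof}

\section{Bounds on the possible gain}\label{sec:sharp}

The two theorems of this section limit any further improvement of
Theorem~\ref{th:main}.

\begin{theorem}\label{th:complete}
On the complete graph $K_n$, for $2\le q\le n-1$,
\[
\lim_{p\to1}\frac{\lambda(\SW)}{\lambda(\SB)}\;=\;\frac{2m}q.
\]
\end{theorem}

Thus \eqref{eq:main1} is optimal up to a constant for
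$\sqrt{n\log n}\le q<n$. For $q=n-1$ the limit is $n\le2\sqrt m$, so
\eqref{eq:main2} is optimal up to the logarithm.

\begin{theorem}\label{th:fixed}
For every $p\in(0,1)$ and every integer $q\ge2$ there are $\alpha>0$ and simple
graphs with arbitrarily many edges on which
\[
\lambda(\SW)\;\le\;m^{1-\alpha}\,\lambda(\SB).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Both transition matrices extend continuously to $p=1$. There the chains only
add edges, so the matrices are triangular and their eigenvalues are the
diagonal entries. The entry at $A=E$ is $1$. For $A\ne E$, let $i(A)$ count the
closed edges inside clusters, and $o(A)$ the edges between clusters. Then
$i(A)\ge1$ or $o(A)\ge n-1\ge q$. Hence
\[
\SB(A,A)=1-\frac{i(A)+o(A)/q}{2m}\;\le\;1-\frac1{2m},
\]
with equality if only one edge is closed. Also $\SW(A,A)\le1-1/q$, with
equality if the closed edges are exactly those at one vertex. By continuity of
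eigenvalues, $\lambda(\SB)\to1/(2m)$ and $\lambda(\SW)\to1/q$.
\end{proof}

For Theorem~\ref{th:fixed} we take a graph on which Swendsen-Wang is slow. We
replace its edges by networks whose terminals are connected and disconnected
very quickly by the single-bond dynamics. The networks come from iterated
series-parallel substitution, in the manner of Moore and Shannon \cite{MS}. A
similar speeding-up on critical lattices was observed numerically in
\cite{DGS}.

From now on we indicate the graph and the edge weight $w=p/(1-p)$ by writing
$\lambda(H,w)$ and $\gamma(H,w)$, and implied constants may depend on $p$ and
$q$. A \emph{network} is a connected multigraph with two distinct
\emph{terminals}. Let $H$ be a network, or an ordinary graph without terminals.
For $A\subset E(H)$ let $c^\circ(A)$ count the clusters containing no terminal,
and put
\[
W_H(A)=w^{|A|}q^{c^\circ(A)},\qquad
Q_H(F)=\sum_AW_H(A)\sum_{e\in A}\bigl(F(A)-F(A\setminus e)\bigr)^2.
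\]
Let $\eta(A)=1$ if $H$ is a network whose terminals are connected in $A$, and
$\eta(A)=0$ otherwise. Let $Z_i$ be the total weight of $\{\eta=i\}$, and let
$\mu_i$ be the normalized weight on this set. Define $t(H,w)$, and for networks
also $r(H,w)$, as the least constants such that for all $F$
\[
\sum_iZ_i\Var_{\mu_i}F\le t(H,w)\,Q_H(F),\qquad
Z_1(\mu_1F-\mu_0F)^2\le r(H,w)\,Q_H(F).
\]
The \emph{effective weight} of a network is $x(H,w)=Z_1/Z_0$. For an ordinary
graph, Lemma~\ref{lemma:var} gives
\begin{equation}\label{eq:t}
t(H,w)=\frac1{(1+w)\,\gamma(H,w)}\;\le\;\frac1{\lambda(H,w)}.
\end{equation}
Let $H[N]$ be obtained from $H$ by replacing every edge by a copy of the
network $N$.

\begin{lemma}\label{lemma:subst}
Let $x=x(N,w)$. Then
\[
t(H[N],w)\;\le\;q\,t(N,w)+r(N,w)\,t(H,x).
\]
If $H$ is a network, then $x(H[N],w)=x(H,x)$ and
$r(H[N],w)\le r(N,w)\,r(H,x)$. If $H$ is an ordinary graph, then
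$\lambda(H[N],w)\le\lambda(H,x)$.
\end{lemma}

\begin{proof}
In this proof $Z_i$ and $\mu_i$ refer to $N$, and $H$ has edge weight $x$.
Write $A=(A_e)_{e\in E(H)}$ and $B=\{e:\eta(A_e)=1\}$. Then
$W_{H[N]}(A)=q^{c^\circ(B)}\prod_eW_N(A_e)$. So $B$ has total weight
$Z_0^{|E(H)|}W_H(B)$, and given $B$ the $A_e$ are independent with laws $\mu_0$
or $\mu_1$. This proves the claim on effective weights. The claim on $\lambda$
follows from Lemma~\ref{lemma:var}, using functions $h$ that depend only on the
colors of the vertices of $H$.

Fix $e$ and the configuration in all other copies. As a function of $A_e$, the
weight is $\omega_{\eta(A_e)}W_N(A_e)$ with $\omega_1\le\omega_0\le q\omega_1$.
The corresponding part of $Q_{H[N]}(F)$, coming from the edges of this copy, is
at least $\omega_1Q_N(F)$. Let $\bar F=\E[F\mid B]$. We apply the definitions
of $r$ and $t$, and sum over the other copies and over $e$. Jensen's inequality
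and the Efron--Stein inequality, respectively, give
\begin{align*}
Z_0^{|E(H)|}\,Q_H(\bar F)&\le r(N,w)\,Q_{H[N]}(F),\\
\sum_AW_{H[N]}(A)\bigl(F(A)-\bar F(B)\bigr)^2&\le q\,t(N,w)\,Q_{H[N]}(F).
\end{align*}
Since $\eta(A)=\eta(B)$, the bound on $r$ follows from the first line, and the
bound on $t$ follows from both by the law of total variance.
\end{proof}

Let $\Theta$ be the network of two parallel edges. Let $L_a$ be the path with
$a$ edges, with its ends as terminals.

\begin{lemma}\label{lemma:cells}
We have $x(\Theta,x)=x(x+2)$ and $r(\Theta,x)\le(x+3)/2$. With $z=q/y$,
\[
x(L_a,y)=\frac q{(1+z)^a-1},\qquad\text{and}\qquad
r(L_a,y)\le\frac1a+\frac{2q^2}y\quad\text{if }az\le1.
\]
\end{lemma}

\begin{proof}
On $\Theta$ the weights are $1,x,x,x^2$. Let $F_i$ be the average of $F$ over
the configurations with $i$ open edges. Then
\begin{align*}
\mu_1F-\mu_0F&=(F_1-F_0)+\frac x{x+2}(F_2-F_1),\\
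Q_\Theta(F)&\ge2x(F_1-F_0)^2+2x^2(F_2-F_1)^2.
\end{align*}
Cauchy--Schwarz gives $r\le\frac{x+2}2+\frac x{2(x+2)}\le\frac{x+3}2$.

On $L_a$ we have $Z_1=y^a$, and a configuration with $i\ge1$ closed edges has
weight $y^az^i/q$. This gives the effective weight. Now let $F_i$ be the
average over the configurations with $i$ closed edges. Put $b_i=\binom aiz^i$
and $u_i=\sum_{j\ge i}b_j/\sum_{j\ge1}b_j$. Then
\begin{align*}
\mu_1F-\mu_0F&=\sum_{i=1}^au_i(F_{i-1}-F_i),\\
Q_{L_a}(F)/Z_1&\ge a(F_0-F_1)^2+\sum_{i=2}^a\frac{ib_i}{zq}(F_{i-1}-F_i)^2.
\end{align*}
If $az\le1$, then $b_{i+1}\le b_i/2$ for $i\ge1$, so $u_i\le2b_i/b_1$. Also
$u_1=1$ and $b_2\le b_1^2/2$. By Cauchy--Schwarz,
\[
r\;\le\;\frac1a+\frac{2zq}{b_1^2}\sum_{i\ge2}b_i\;\le\;\frac1a+2zq.\qedhere
\]
\end{proof}

The slow graph will be a complete graph. For $q=2$ the exponent below matches
the mixing time found by Long, Nachmias, Ning and Peres \cite{LNNP}. We need a
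bound on the gap, so we include a proof.

\begin{lemma}\label{lemma:mf}
For each $q\ge2$ there is $b>0$ such that $\lambda(K_k,x)\lesssim k^{-1/4}$
whenever $k\ge2$ and $b/(k+1)\le\log(1+x)\le b/k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:var},
\[
\lambda(K_k,x)=\min_h\frac{\min_F\sum_\sigma\sum_{A\subset E(\sigma)}
x^{|A|}\,(h(\sigma)-F(A))^2}
{\min_u\sum_\sigma(1+x)^{|E(\sigma)|}\,(h(\sigma)-u)^2}.
\]
Lowering $\log(1+x)$ from $b/k$ by at most $b/(k(k+1))$ does not increase the
numerator, and divides the denominator by at most $e^{b/2}$. So we may assume
$\beta=\log(1+x)=b/k$, and also that $k$ is large.

For $q\ge3$ there is a $b$ for which Swendsen-Wang on the colorings of $K_k$
has mixing time at least $e^{ck}$, for some $c>0$ and all large $k$
\cite[Theorem~1]{GLP}. Since $\log(1/\pi_{\min})\lesssim k$, the claim follows
from \eqref{eq:mix}.

For $q=2$ take $b=2$. Use the colors $\pm1$, and let $M$ be their sum, so that
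$\pi\propto e^{M^2/2k}$. Then $k^{-3/4}M$ converges to the law with density
proportional to $e^{-u^4/12}$ \cite{EN}. The moments converge too, because
$M/k$ plus an independent $\mathcal N(0,1/k)$ variable has density proportional
to $\exp(-k(u^2/2-\log\cosh u))$. Thus $\E M^2\lesssim k^{3/2}$ and
$\Var(M^2)\gtrsim k^3$.

Let $\chi(j)$ be the mean of $M^2$ on $K_j$ at the same $\beta$. Since
$\chi(j)$ is the mean of the increasing function $\sum_C|C|^2$, domination
gives $\chi(j)\le\chi(k)\lesssim k^{3/2}$ for $j\le k$. On $K_j$, let $M'$ be
the sum of all spins but one. The spins are positively correlated, so
\[
\chi(j)=j+j\,\E[M'\tanh(M'/k)]\;\le\;j+j\chi(j)/k .
\]
Hence $\chi(k-s)\le k^2/s$. Given that $C$ is a cluster, the rest of the
configuration is the model on $K_{k-|C|}$. With $C_1$ the cluster of a fixed
vertex, we get
\begin{align*}
\cV(M^2)=2\,\E\sum_{C\ne C'}|C|^2|C'|^2&=2\,\E\sum_C|C|^2\chi(k-|C|)\\
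&\lesssim\;k^3\,\E\min\bigl\{1,|C_1|/\sqrt k\bigr\}.
\end{align*}
Given $\sigma$, the size $|C_1|$ is dominated by the total size $T$ of a
Poisson branching process with mean $1+\epsilon$, where $\epsilon=|M|/k$. The
number $\theta=1-\E e^{-T/\sqrt k}$ satisfies
\[
\theta+\theta^2/2\;\le\;-\log(1-\theta)\;=\;k^{-1/2}+(1+\epsilon)\theta,
\]
so $\theta\le2\epsilon+2k^{-1/4}$. Since $\min\{1,u\}\le2(1-e^{-u})$ and
$\E\epsilon\lesssim k^{-1/4}$, we obtain $\cV(M^2)\lesssim k^{11/4}$. Now apply
Lemma~\ref{lemma:var} with $h=M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Let $X=10q^2$. We construct networks $N_j$, and write $x_j,r_j,t_j$ for their
parameters at edge weight $w$. Let $N_0$ consist of enough parallel paths of
length two that $x_0\ge X$. This is possible because $1+x$ is multiplicative
under parallel composition.

Given $N_j$ with $x_j\ge X$, put $y=x_j(x_j+2)$ and $z=q/y$. Let $a\ge1$ be
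maximal with $x(L_a,y)\ge X$, and set $N_{j+1}=L_a[\Theta[N_j]]$. Increasing
$a$ by one divides $x(L_a,y)$ by at most $2+z\le3$, so $x_{j+1}\in[X,3X]$.
Moreover $(1+z)^a\le1+q/X$, which implies
\[
az\le1,\qquad\frac ay\le\frac1X,\qquad
\frac1{x_{j+1}}\le\frac ay\Bigl(1+\frac qX\Bigr).
\]
Lemmas \ref{lemma:subst} and \ref{lemma:cells} now give
\[
\frac{r_{j+1}}{x_{j+1}}\;\le\;\frac{r_j}{x_j}\cdot\frac{x_j+3}{2(x_j+2)}
\Bigl(1+\frac{2q^2}X\Bigr)\Bigl(1+\frac qX\Bigr)\;\le\;\frac23\cdot\frac{r_j}{x_j}.
\]
The numbers $x_j$, $y$ and $a$ stay in fixed compact subsets of $(0,\infty)$,
so $t(\Theta,x_j)$ and $t(L_a,y)$ are bounded. By Lemma~\ref{lemma:subst},
$t_{j+1}\le q^2t_j+O(r_j)$. Altogether
\[
r_j\lesssim(2/3)^j,\qquad t_j\lesssim q^{2j},\qquad|E(N_j)|=e^{O(j)}
\qquad(j\ge1).
\]

For $j\ge1$ let $s$ be minimal such that
\[
k:=\Bigl\lfloor\frac b{\log(1+x(L_s,x_j))}\Bigr\rfloor\;\ge\;(2q^2)^{4j}.
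\]
Since $x_j\in[X,3X]$, Lemma~\ref{lemma:cells} shows that $s=O(j)$ and
$k=e^{O(j)}$. Put $H=K_k[L_s]$ and $G_j=H[N_j]$. The graph $G_j$ is simple,
because $N_0$ is simple and its terminals are not adjacent. By Lemmas
\ref{lemma:subst} and \ref{lemma:mf},
\[
\lambda(G_j,w)\le\lambda(H,x_j)\le\lambda\bigl(K_k,x(L_s,x_j)\bigr)
\lesssim(2q^2)^{-j}.
\]
With \eqref{eq:t} and Lemma~\ref{lemma:subst} we conclude that
\[
\frac{\lambda(G_j,w)}{\gamma(G_j,w)}\;\le\;(1+w)\,\lambda(H,x_j)
\Bigl(q\,t_j+\frac{r_j}{\lambda(H,x_j)}\Bigr)\;\lesssim\;(2/3)^j.
\]
The number $m$ of edges of $G_j$ tends to infinity and is $e^{O(j)}$. So there
is an $\alpha>0$ such that the left side is at most $\frac12m^{-\alpha}$ for
all large $j$, which is the claim.
\end{proof}

\begin{remark}
Two questions remain open. First, we do not know whether the logarithm in
\eqref{eq:main2} is needed. By \eqref{eq:main1} it can be dropped when
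$m\ge n\log n$ and $q\le\sqrt{2m}$, and by Theorem~\ref{th:complete} the order
$\sqrt m$ is then exact. Second, for fixed $p$ and $q\ge2$ our results place
the best exponent of $m$ in $[\frac12,1)$, but do not determine it.
\end{remark}

\end{document}
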